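\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\ep{\varepsilon}
\def\Ob{\overline\Omega}
\def\cK{{\mathcal K}}
\def\cJ{{\mathcal J}}
\def\cU{{\mathcal U}}
\def\cR{{\mathcal R}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Blow-up sets and profiles for non-local diffusion]{\bf Blow-up sets and profiles for non-local diffusion with a nonlinear boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlocal diffusion in a bounded smooth domain with boundary flux $u^p$, $p>1$. First, we find the exact blow-up set and the blow-up rate at every point. Next, we prove that blow-up is asymptotically self-similar in symmetric situations, and in every domain when $p$ is close to $1$. Finally, we show that this is false in general. For every $p>1$ and every dimension $N\ge2$ there are a convex domain and a radially nonincreasing kernel for which an open set of initial data blows up with a shape that oscillates periodically in $\log(T-t)$.
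\end{abstract}

\maketitle

\section{Introduction}

This paper describes how solutions of a nonlocal diffusion equation blow up when they are fed by a nonlinear flux through the boundary.

Throughout, $J\in C(\RR^N)$ is even, has unit integral, is positive in the open ball $B(0,d)$ and is zero elsewhere. The domain $\Omega$ is bounded, connected and smooth, with boundary $\Gamma$ and outer unit normal $\eta$. We assume that, for some $d'>d$, the map $(z,r)\mapsto z+r\eta(z)$ is a diffeomorphism from $\Gamma\times[0,d')$ onto $\{y\notin\Omega:\dist(y,\Omega)<d'\}$. Functions are extended to this collar by $\overline u(z+r\eta(z))=u(z)$. In this setting Cort\'azar, Elgueta, Rossi and Wolanski \cite{CERW} introduced the problem
\begin{equation}\label{P}
u_t(x,t)=\int_\Omega J(x-y)\big(u(y,t)-u(x,t)\big)\,dy+\int_{\RR^N\setminus\Omega}J(x-y)\,\overline u^{\,p}(y,t)\,dy,
\end{equation}
for $x\in\Ob$, with $u(\cdot,0)=u_0\in C(\Ob)$, $u_0\ge0$, $u_0\not\equiv0$. We always take $p>1$ and write
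$$
\beta=\frac1{p-1},\qquad K=\Big[\frac p{p-1}\Big]=[\beta]+1 .
$$
It is proved in \cite[Theorem 1.4 and Section 5]{CERW} that there is a unique solution, which is nonnegative and blows up at a finite time $T$, that $\max_xu(x,t)$ is comparable to $(T-t)^{-\beta}$, and that
\begin{equation}\label{incl}
B(u)\subset\{x\in\Ob:\dist(x,\Gamma)\le Kd\}.
\end{equation}
Here $B(u)$ is the set of points $x$ such that $u(x_n,t_n)\to\infty$ for some $(x_n,t_n)\to(x,T)$.

For a \emph{prescribed} flux $h(y)(T-t)^{-\alpha}$ much more is known: \cite[Theorem 1.3]{CERW} gives the exact blow-up set, and a rate and a profile in successive strips of width $d$. Later work treats prescribed singular fluxes for nonlinear diffusion \cite{BFR} and blow-up caused by a reaction term \cite{PR,WLZ}; see \cite{AMRT} for the general theory. To our knowledge, the exact blow-up set, the pointwise rates and the existence of a profile have remained open for \eqref{P}. We address these three questions.

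Some notation is needed. Write \eqref{P} as $u_t=Lu+\cK u^p$, where $Lu$ is the first integral and
$$
\cK f(x)=\int_\Gamma k(x,z)f(z)\,dS_z,\qquad k(x,z)=\int_0^dJ\big(x-z-r\eta(z)\big)\,\mathfrak j(z,r)\,dr .
$$
Here $\mathfrak j>0$ is the Jacobian of the normal coordinates, and $dS$ is counting measure if $N=1$. Two points of $\Gamma$ belong to the same \emph{cluster} if they can be joined by a finite sequence of points of $\Gamma$ with steps shorter than $d$. Each cluster is a union of components of $\Gamma$.

Let $\Sigma$ be a nonempty union of clusters. We consider chains $x_0,\dots,x_n$ in $\Ob$, with $x_0\in\Sigma$, carrying numbers $\delta_0=0,\delta_1,\dots,\delta_n$. Each step must be of one of two kinds:
\begin{itemize}
\item[(D)] $|x_{i+1}-x_i|<d$ and $\delta_{i+1}=\delta_i+1$;
\item[(F)] $x_i\in\Gamma$, $k(x_{i+1},x_i)>0$ and $\delta_{i+1}=p\,\delta_i$.
\end{itemize}
Let $\delta(x)$ be the least value of $\delta_n$ among the chains that end at $x$. It depends on $J$ only through $d$. Finally, set
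$$
\phi_a(t)=(T-t)^{-a}\ \ (a>0),\qquad \phi_0(t)=1+|\log(T-t)|,\qquad \phi_a(t)=1\ \ (a<0).
$$

\begin{teo}\label{T1}
For every solution of \eqref{P} there is a nonempty union of clusters $\Sigma$ such that, for all $x\in\Ob$,
\begin{equation}\label{rates}
\liminf_{t\to T}\frac{u(x,t)}{\phi_{\beta-\delta(x)}(t)}>0,\qquad u(x,t)\le C\phi_{\beta-\delta(x)}(t)\quad(0\le t<T),
\end{equation}
with $C$ independent of $x$. Hence $B(u)$ is the closure of $\{\delta\le\beta\}$. Every nonempty union of clusters occurs as $\Sigma$ for some $u_0$.

If $\Sigma=\Gamma$, as is always the case when $\Gamma$ is connected, then $\delta(x)=[\dist(x,\Gamma)/d]$ and
$$
B(u)=\{x\in\Ob:\dist(x,\Gamma)\le Kd\}.
$$
\end{teo}

Thus, for a connected boundary, \eqref{incl} is an equality for every solution. This differs from the heat equation with flux $u^p$, which can blow up at a single point of the boundary \cite{Hu}.

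Next, we look for a profile.

\begin{teo}\label{T2}
There is $p_0=p_0(\Omega,J)>1$ with the following property. Assume that either
\begin{itemize}
\item[a)] $k$ is symmetric on $\Gamma\times\Gamma$ (for instance $N=1$, or $\Omega$ is a ball and $J$ is radial) and $p>1$ is arbitrary, or
\item[b)] $1<p<p_0$.
\end{itemize}
Then $(T-t)^\beta u$ converges uniformly on $\Sigma$ to a positive solution $V$ of $\beta V=\cK V^p$ on $\Sigma$. In case {\rm b)} this equation has only one positive solution. Moreover, on $\{\delta\le\beta\}$ we have $u/\phi_{\beta-\delta}\to W>0$ uniformly, where $W(x)=\beta^{-1}\int_\Sigma k(x,z)V^p(z)\,dS_z$ if $\delta(x)=0$, and otherwise
\begin{equation}\label{W}
W(x)=\frac1{\beta-\delta(x)}\Big(\int_{\{\delta=\delta(x)-1\}}J(x-y)W(y)\,dy+\int_{\Gamma\cap\{p\delta=\delta(x)\}}k(x,z)W^p(z)\,dS_z\Big).
\end{equation}
The factor in front is omitted when $\delta(x)=\beta$.
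\end{teo}

One would expect a profile to exist without a) or b), since it does for a prescribed flux and since \eqref{P} has a comparison principle. Our last result disproves this in every dimension $N\geq2$ and for every exponent.

\begin{teo}\label{T3}
Let $N\ge2$ and $p>1$. There exist a smooth strictly convex domain $\Omega$, a smooth radially nonincreasing kernel $J$, a nonempty open set $\mathcal O\subset C(\Ob)$ of positive functions, and a positive continuous function $V(x,s)$, periodic and not constant in $s$, such that for each $u_0\in\mathcal O$ there is $s_1\in\RR$ with
$$
\lim_{t\to T}\ \sup_{x\in\Ob}\big|(T-t)^\beta u(x,t)-V\big(x,s_1-\log(T-t)\big)\big|=0 .
$$
In particular, $(T-t)^\beta u$ has no limit. The domain can be taken arbitrarily close to the unit ball in any $C^m$ norm.
\end{teo}

The kernel and the domain in Theorem \ref{T3} depend on $p$, as Theorem \ref{T2} shows they must. We do not characterize the pairs $(\Omega,J)$ for which all solutions have a profile.

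We use the similarity variables of Giga and Kohn \cite{GK}. The strip by strip analysis, and the idea of integrating the equation over $\Gamma$, come from \cite{CERW}. Part a) of Theorem \ref{T2} follows the method of Simon \cite{Si}, in the asymptotically autonomous form of \cite{HT}. Limit cycles in similarity variables are known in other problems, see \cite{EF}, and the fact that order preserving systems can oscillate along an unordered hypersurface goes back to Smale \cite{Sm}. The difficulty here is to produce a rotation when $J$ is radial. It will come from a domain with no reflection symmetry in the $(x_1,x_2)$ plane.

\medskip

{\bf Organization of the paper.} Section \ref{S2} contains the proof of Theorem \ref{T1}. Section \ref{S3} deals with convergence to a profile, and the oscillating solutions are constructed in Section \ref{S4}.

\section{The blow-up set and the pointwise rates.}\label{S2}

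In this section we prove Theorem \ref{T1}. Note that $k$ is continuous, $\cK1\le1$, and $k(x,z)>0$ whenever $|x-z|<d$. We begin with the geometry.

\begin{lema}\label{geo}
If $k(x,z)>0$, then $x$ is at distance less than $d$ from the component of $\Gamma$ that contains $z$. The function $\delta$ takes finitely many values, all in $\{0\}\cup[1,\infty)$, and $\Gamma\cap\{\delta=0\}=\Sigma$. If $\Sigma=\Gamma$, then $\delta(x)=[\dist(x,\Gamma)/d]$.
\end{lema}

\begin{proof}
If $k(x,z)>0$, there is $y=z+r\eta(z)$ with $|x-y|<d$. Follow the segment from $y$ to $x$ until it first meets $\Ob$, at a point $z'$. This part of the segment lies in the collar, where the projection onto $\Gamma$ is continuous. So $z'$ lies in the component of $z$, and $|x-z'|<d$. In particular $k$ vanishes between different clusters, and $\Gamma\cap\{\delta=0\}=\Sigma$.

Since $\Ob$ is compact and connected, every point is reached in a bounded number of steps (D). A step increases a positive $\delta_i$ by at least $\min\{1,p-1\}$. Hence the minimum defining $\delta$ exists and takes finitely many values.

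Let $\Sigma=\Gamma$ and $D(x)=[\dist(x,\Gamma)/d]$. A step (D) increases $D$ by at most $1$, and $D=0$ after a step (F). Thus $D\le\delta$. For the converse, divide a shortest segment from $\Gamma$ to $x$ into $D(x)+1$ equal steps, and take the first of kind (F) and the others of kind (D).
\end{proof}

We need the rate estimate of \cite{CERW} with a uniform constant, so we include a proof.

\begin{lema}\label{typeI}
There is $C=C(\Omega,J,p)$ such that, for $0\le t<T'\le T$,
$$
\int_\Gamma u(t)\,dS\le Ce^{T'}(T'-t)^{-\beta},\qquad \|u(t)\|_\infty\le\|u_0\|_\infty+Ce^{T'}(T'-t)^{-\beta}.
$$
Also, $\|u(t)\|_\infty\ge\beta^\beta(T-t)^{-\beta}$.
\end{lema}

\begin{proof}
Let $y=e^t\int_\Gamma u\,dS$. Since $Lu\ge-u$ and $\min_z\int_\Gamma k(x,z)\,dS_x>0$,
$$
y'\ge c\,e^t\int_\Gamma u^p\,dS\ge c'e^{-(p-1)T'}y^p .
$$
This gives $y(t)\le Ce^{T'}(T'-t)^{-\beta}$, and the same bound for $\int_0^t\int_\Gamma u^p$. At a maximum point of $u(\cdot,t)$ we have $Lu\le0$. So the upper right derivative of $\|u(t)\|_\infty$ is at most $C\int_\Gamma u^p$, and also at most $\|u(t)\|_\infty^p$. The remaining estimates follow by integration.
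\end{proof}

Set $v=(T-t)^\beta u$ and $s=-\log(T-t)\ge s_0=-\log T$. Then $v$ is bounded and
\begin{equation}\label{v}
v_s=\cK v^p-\beta v+e^{-s}Lv,
\end{equation}
that is,
\begin{equation}\label{duh}
v(s)=e^{-\beta(s-s_0)}v(s_0)+\int_{s_0}^se^{-\beta(s-s')}\big(\cK v^p+e^{-s'}Lv\big)(s')\,ds'.
\end{equation}
The functions $\cK v^p(s)$ are equicontinuous, the other contributions to \eqref{duh} tend to zero uniformly, and $v_s$ is bounded. Hence every sequence $s_n\to\infty$ has a subsequence along which $v(\cdot+s_n)$ converges locally uniformly in $\Ob\times\RR$. Each limit $V$ satisfies
\begin{equation}\label{entire}
V(s)=\int_{-\infty}^se^{-\beta(s-s')}\cK V^p(s')\,ds'\qquad(s\in\RR).
\end{equation}

\begin{lema}\label{dich}
Let $v\le C_1$, $b=(\beta/2)^\beta$ and $\theta_0=\frac12\min\{1,\beta/2\}$. For a cluster $\Sigma_0$ let $M(s)=\max_{\Sigma_0}v(s)$. If
\begin{equation}\label{small}
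M(s_1)<b\quad\mbox{and}\quad C_1e^{-s_1}<\beta b/2\qquad\mbox{for some }s_1\ge s_0,
\end{equation}
then $M(s)\le Ce^{-\theta_0s}$. Otherwise $\liminf_{s\to\infty}\min_{\Sigma_0}v>0$, and we call $\Sigma_0$ \emph{active}. At least one cluster is active.
\end{lema}

\begin{proof}
By Lemma \ref{geo}, the upper right derivative of $M$ is at most $M^p-\beta M+C_1e^{-s}$. Since $b^{p-1}=\beta/2$, \eqref{small} implies $M<b$ for $s\ge s_1$. The derivative is then at most $-\frac\beta2M+C_1e^{-s}$, and $M$ decays as stated.

If \eqref{small} fails, every limit $V$ has $\max_{\Sigma_0}V(s)\ge b$ for all $s$. Suppose that $V(z,s)=0$ with $z\in\Sigma_0$. By \eqref{entire}, $V$ vanishes on $(\Gamma\cap B(z,d))\times(-\infty,s]$. Repeating the argument, it vanishes on $\Sigma_0\times(-\infty,s]$, a contradiction. By compactness, $\liminf\min_{\Sigma_0}v>0$.

If no cluster were active, \eqref{duh} would give $v\to0$ uniformly in $\Ob$, contrary to Lemma \ref{typeI}.
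\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Sigma$ be the union of the active clusters. We use that $p\beta-1=\beta$ and that, for $a\in\RR$ and $t_1<T$,
\begin{equation}\label{phi}
\int_{t_1}^t\phi_a\asymp\phi_{a-1}(t),\qquad\int_{t_1}^t\phi_a^p\asymp\phi_{pa-1}(t)\qquad\mbox{as }t\to T.
\end{equation}

\emph{Lower bound.} We have
$$
(e^tu)_t\ge\int_\Omega J(x-y)u(y,t)\,dy+\cK u^p .
$$
Since $u\ge c\phi_\beta$ on $\Sigma$ for $t$ near $T$, \eqref{phi} gives the same bound, with a smaller $c$, in a neighborhood of $\Sigma$ in $\Ob$. Suppose that $u\ge c\phi_{\beta-\delta_i}$ near $(x_i,T)$ for a point $x_i$ of a chain. Near $(x_{i+1},T)$ the right hand side above is at least $c'\phi_{\beta-\delta_i}$ for a step (D), and at least $c'\phi^p_{\beta-\delta_i}$ for a step (F). In both cases \eqref{phi} yields $u\ge c''\phi_{\beta-\delta_{i+1}}$ there. The first half of \eqref{rates} follows by induction.

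\emph{Upper bound.} For $\theta>0$ consider the statement
\begin{equation}\label{H}
u(x,t)\le C\phi_{\beta-\min\{\delta(x),\theta\}}(t)\qquad\mbox{in }\Ob\times[0,T).
\end{equation}
If $\delta(x)>0$, then $k(x,\cdot)=0$ on $\Sigma$, so Lemma \ref{dich} and \eqref{duh} give $v(x,s)\le Ce^{-\theta_0s}$. Together with Lemma \ref{typeI}, this proves \eqref{H} for $\theta=\theta_0$.

Assume \eqref{H}. By definition, $\delta(y)\ge\delta(x)-1$ if $|x-y|<d$, and $\delta(z)\ge\delta(x)/p$ if $k(x,z)>0$. Therefore
$$
u_t(x,t)\le C\phi_{\beta-\min\{\delta(x)-1,\theta\}}+C\phi^p_{\beta-\min\{\delta(x)/p,\theta\}} .
$$
By \eqref{phi}, \eqref{H} holds with $\min\{\theta+1,p\theta\}$ in place of $\theta$. The constant is uniform because $\delta$ takes finitely many values. After finitely many steps $\theta\ge\max\delta$, and \eqref{rates} is proved.

It follows that $B(u)$ is the closure of $\{\delta\le\beta\}$. If $\Sigma=\Gamma$, this set is $\{\dist(\cdot,\Gamma)<Kd\}$. Its closure is $\{\dist(\cdot,\Gamma)\le Kd\}$, as one sees by moving along a shortest segment to $\Gamma$.

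\emph{Every $\Sigma$ occurs.} Let $\Sigma_1,\dots,\Sigma_n$ be distinct clusters. Take continuous $0\le\chi_j\le1$, equal to $1$ on $\Sigma_j$ and to $0$ on $\Gamma\setminus\Sigma_j$. Let $u_0=A\sum a_j\chi_j$, with $a$ in the standard simplex and $A$ large. Lemma \ref{typeI}, with $t=0$ and $T'=\min\{T,1\}$, gives $T\le CA^{1-p}$. It then gives $v\le C_1$ with $C_1$ independent of $a$ and $A$. Fix $A$ so large that $C_1T<\beta b/2$. By Lemma \ref{dich}, a cluster is inactive if and only if $(T-t)^\beta u(t)<b$ on it for some $t\in[0,T)$. In particular, clusters on which $u_0=0$ are inactive.

The time $T$ is lower semicontinuous in $a$, by continuous dependence. It is also upper semicontinuous: if $a^m\to a$ and $\liminf T(a^m)>T(a)$, the uniform bound on $v$ would keep the solution for $a$ bounded up to $T(a)$. Hence the sets $F_j=\{a:\Sigma_j\mbox{ is active}\}$ are closed. Each $a$ belongs to some $F_j$ with $a_j>0$. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point. For that point, $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$.
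\end{proof}

\section{Convergence to a self-similar profile.}\label{S3}

We now prove Theorem \ref{T2}. In the two lemmas below we fix an active cluster $\Sigma_0$ and regard $\cK$ as an operator on $C(\Sigma_0)$.

\begin{lema}\label{sym}
If $k$ is symmetric on $\Gamma\times\Gamma$, then $v(s)$ converges in $C(\Sigma_0)$.
\end{lema}

\begin{proof}
On the positive functions in $C(\Sigma_0)$ consider the analytic functional and its $L^2$ gradient
$$
\cE(f)=\frac{\beta p}{p+1}\int f^{p+1}-\frac12\int f^p\,\cK f^p,\qquad \cG(f)=pf^{p-1}(\beta f-\cK f^p).
$$
We claim that each $V>0$ has a neighborhood in $C(\Sigma_0)$ where, for some $\theta\in(0,\frac12]$,
\begin{equation}\label{LS}
|\cE(f)-\cE(V)|^{1-\theta}\le C\|\cG(f)\|_2 .
\end{equation}
This is clear if $\cG(V)\ne0$. If $\cG(V)=0$, then $\cG'(V)$ is symmetric, and it is multiplication by $p\beta V^{p-1}$ plus an integral operator with continuous kernel. Its null space is finite dimensional and consists of continuous functions. Let $\Pi_0$ be the orthogonal projection onto it, and set $\cN(f)=\cG(f)+\Pi_0(f-V)$. Then $\cN'(V)$ is invertible both on $C(\Sigma_0)$ and on $L^2$. Also, $\cG'(f)$ depends continuously on $f\in C(\Sigma_0)$ as an operator on $L^2$. So, near $V$, $\cN$ is an analytic diffeomorphism and is bi-Lipschitz for the $L^2$ norm.

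Put $\xi=\Pi_0(f-V)$ and $\tilde f=\cN^{-1}(\xi)$. Since $\cN(f)-\cN(\tilde f)=\cG(f)$, we get
$$
\|f-\tilde f\|_2+\|\cG(\tilde f)\|_2\le C\|\cG(f)\|_2,\qquad|\cE(f)-\cE(\tilde f)|\le C\|\cG(f)\|_2^2 .
$$
The function $e(\xi)=\cE(\cN^{-1}(\xi))$ is analytic in finitely many variables and $|\nabla e(\xi)|\le C\|\cG(\tilde f)\|_2$. \L ojasiewicz's inequality $|e(\xi)-e(0)|^{1-\theta}\le C|\nabla e(\xi)|$ now gives \eqref{LS}.

For large $s$, $v$ is bounded above and away from zero on $\Sigma_0$, and $v_s=-\cG(v)/(pv^{p-1})+O(e^{-s})$. Hence, for $C_0$ large, $Y(s)=\cE(v(s))+C_0e^{-2s}$ satisfies
$$
Y'\le-c\big(\|\cG(v)\|_2+e^{-s}\big)^2 .
$$
So $Y$ decreases strictly to a limit $Y_\infty$, and $\cE=Y_\infty$ on the $\omega$-limit set of $v$. This set is compact, so it is covered by finitely many neighborhoods where \eqref{LS} holds. For large $s$ we obtain $(Y-Y_\infty)^{1-\theta}\le C(\|\cG(v)\|_2+e^{-s})$, and therefore
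$$
-\frac d{ds}(Y-Y_\infty)^\theta\ge c\big(\|\cG(v)\|_2+e^{-s}\big)\ge c'\|v_s\|_2 .
$$
Thus $v(s)$ converges in $L^2$ and, by compactness, uniformly.
\end{proof}

\begin{lema}\label{near1}
If $p$ is close to $1$, then \eqref{entire} has at most one solution on $\Sigma_0\times\RR$ that is bounded above and away from zero. Such a solution is stationary.
\end{lema}

\begin{proof}
By the definition of a cluster, some power of $\cK$ has a strictly positive continuous kernel. By the Krein--Rutman theorem \cite{KR}, the spectral radius $\lambda>0$ of $\cK$ is a simple eigenvalue, the rest of the spectrum has smaller modulus, and $\cK$ and its transpose have positive eigenfunctions $\varphi$ and $\varphi^*$. Let $\ell(f)=\int\varphi^*f$, normalized by $\ell(\varphi)=1$. The semigroup $e^{\tau(\cK-\lambda)}$ decays exponentially on $\ker\ell$. For $f\ge0$ we have $\cK f\le C_2\,\ell(\cK f)$, with $C_2=\max k/(\lambda\min\varphi^*)$. None of these objects depends on $p$.

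Let $V$ be a solution as in the statement and $U=V/\ell(V)$. By \eqref{entire}, $0\le U\le C_2$. In the time $d\tau=\ell(V)^{p-1}ds$, which runs over $\RR$,
$$
U_\tau=(\cK-\lambda)(U-\varphi)+R(U),\qquad R(U)=\cK(U^p-U)-\ell\big(\cK(U^p-U)\big)U .
$$
Since $U$ is bounded and $\ell(R(U))=0$,
\begin{equation}\label{fp}
U(\tau)-\varphi=\int_{-\infty}^\tau e^{(\tau-\tau')(\cK-\lambda)}R(U(\tau'))\,d\tau'.
\end{equation}
As $p\to1$, $R\to0$ uniformly on $\{0\le U\le C_2\}$. So $U\ge\frac12\min\varphi$ for $p$ near $1$. On $\{\frac12\min\varphi\le U\le C_2\}$ the Lipschitz constant of $R$ also tends to zero. Hence \eqref{fp} has at most one such solution. It coincides with its time translates, so it is stationary.

Finally, $m=\ell(V)$ solves $m'=\ell(\cK U^p)m^p-\beta m$. The only solution of this equation that is bounded above and away from zero on $\RR$ is the positive equilibrium.
\end{proof}

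\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{sym}, or Lemma \ref{near1} to the limits of $v$, on each active cluster. We find that $v\to V>0$ on $\Sigma$. By \eqref{entire}, $\beta V=\cK V^p$, and Lemma \ref{near1} gives the uniqueness in case b). Since $v\to0$ on $\Gamma\setminus\Sigma$, \eqref{duh} shows that $v\to W$ uniformly on $\{\delta=0\}$.

We continue by induction on the values of $\delta$. Let $0<\delta(x)\le\beta$ and $a=\beta-\delta(x)$, and multiply \eqref{P} by $(T-t)^{a+1}$. By \eqref{rates}, the only terms that do not tend to zero come from points $y$ with $\delta(y)=\delta(x)-1$ and points $z\in\Gamma$ with $p\delta(z)=\delta(x)$. At these points $\delta$ is smaller than $\delta(x)$. So $(T-t)^{a+1}u_t(x,t)$ converges, uniformly on the level set of $x$, to the expression in parentheses in \eqref{W}. Integration in $t$ gives \eqref{W}, and $W>0$ by \eqref{rates}.
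\end{proof}

\section{Blow-up without a profile.}\label{S4}

This section is devoted to Theorem \ref{T3}, so $N\ge2$ and $p>1$ are fixed. We find a stable periodic orbit for the shape of the solution on the boundary, and then lift it to \eqref{P}.

Call a nonconstant periodic orbit \emph{attracting} if $1$ is an algebraically simple eigenvalue of its monodromy operator and the rest of the spectrum lies in the open unit disc. Such an orbit persists under $C^1$ small perturbations of the vector field, and attracts nearby solutions exponentially, with asymptotic phase \cite[Chapter 8]{He}.

We use Hopf's theorem in the following form, see \cite{CR,HI}. Consider a smooth ordinary differential equation in a real Banach space, with a branch of equilibria parametrized by $\mu$. At $\mu=\mu_*$, let $Aw+F_2(w,w)+F_3(w,w,w)$ be the Taylor polynomial of the field at the equilibrium, with $F_2,F_3$ symmetric. Suppose that $\pm i\varpi\ne0$ are algebraically simple eigenvalues of $A$ that cross to the right with positive speed as $\mu$ increases, and that the rest of the spectrum lies in the open left half plane. Let $\xi,\xi^*$ be right and left eigenvectors for $i\varpi$, with $\xi^*(\xi)=1$, and
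\begin{equation}\label{c1}
c_1=\xi^*\Big[3F_3(\xi,\xi,\bar\xi)-4F_2\big(\xi,A^{-1}F_2(\xi,\bar\xi)\big)+2F_2\big(\bar\xi,(2i\varpi-A)^{-1}F_2(\xi,\xi)\big)\Big].
\end{equation}
If $\re c_1<0$, there is an attracting periodic orbit near the equilibrium for every $\mu>\mu_*$ close to $\mu_*$.

\subsection*{Domains and kernels}
Let $\Sp$ be the unit sphere and $\av f$ the mean of $f$ over $\Sp$. Write $\Pi f=\av f$, let $\cH_n$ be the space of spherical harmonics of degree $n$, and let $\Pi_1$ be the orthogonal projection onto $\cH_1$. For $\omega\in\Sp$ put $\zeta=\omega_1+i\omega_2=|\zeta|e^{i\theta}$. Let $R$ be the rotation by $\pi/2$ in the $(x_1,x_2)$ plane. Let $G$ be the group generated by $R$ and by $O(N-2)$ acting on the other coordinates. Note that $-I\in G$.

We consider smooth $G$-invariant functions $h$ on $\Sp$, extended with homogeneity one, such that $\cR_h=\nabla_\Sp^2h+hI$ is positive definite. Each one is the support function of a smooth strictly convex domain $\Omega_h$, whose normal coordinates cover the whole exterior. The boundary point with normal $\omega$ is $z_h(\omega)=\nabla h(\omega)$, and the sum of the principal curvatures there is $H_h=\tr\cR_h^{-1}$. Identifying $\Gamma$ with $\Sp$, the operator $\cK$ on the boundary becomes
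\begin{equation}\label{KhJ}
\cK_{h,J}f(\omega')=\int_\Sp f(\omega)\int_0^\infty J\big(z_h(\omega')-z_h(\omega)-r\omega\big)\det(\cR_h(\omega)+rI)\,dr\,d\omega .
\end{equation}
This is linear in $J$, and its norm on $C(\Sp)$ is at most $\|J\|_{L^1}$.

Let $\cJ$ be the space of functions $j(|x|^2)$ with $j\in C_c^\infty([0,\infty))$, and let $\cJ_+$ be the cone where $j'\le0$. Then $\cJ=\cJ_+-\cJ_+$, and every nonzero element of $\cJ_+$ is a positive multiple of an admissible kernel. For $J\in\cJ$, the operator $\cK_{h,J}$ commutes with $G$ and depends smoothly on $h\in C^2(\Sp)$.

\begin{lema}\label{base}
There is $J_0\in\cJ_+$ such that $P=\cK_{1,J_0}$ satisfies $P1=1$, and its eigenvalues $\lambda_n$ on $\cH_n$ satisfy
$$
\lambda_1>\frac1p,\qquad\sup_{n\ge2}\lambda_n<\lambda_1,\qquad q:=\frac{\lambda_2}{\lambda_1}<\frac{p+N}{Np+1}.
$$
\end{lema}

\begin{proof}
The inequalities are stable under $L^1$ approximation and renormalization. So it is enough to check them for a multiple of the indicator of $B(0,\rho)$. For this kernel, $k$ is a multiple of the function of $t=\omega\cdot\omega'$ given by
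$$
k(t)=\tfrac1N(r^N-1),\qquad r=t+\sqrt{t^2+\rho^2-1},\qquad\mbox{for }t>1-\rho^2/2,
$$
and $k(t)=0$ otherwise. It is Lipschitz and nondecreasing, and $k'=r^N/\sqrt{t^2+\rho^2-1}$ where $k>0$. Let $\nu_0$ and $\nu$ be the probability measures on $[-1,1]$ proportional to $k(1-t^2)^{(N-3)/2}dt$ and $k'(1-t^2)^{(N-1)/2}dt$.

Let $C_n$ and $\widetilde C_n$ be the zonal harmonics in dimensions $N$ and $N+2$, normalized to equal $1$ at $t=1$. The Funk--Hecke formula gives $\lambda_n=\int C_n\,d\nu_0$. Rodrigues' formula gives
$$
\big((1-t^2)^{(N-1)/2}\widetilde C_{n-1}\big)'=-(N-1)(1-t^2)^{(N-3)/2}C_n .
$$
Integrating by parts, $\lambda_1>0$ and $\lambda_n/\lambda_1=\int\widetilde C_{n-1}\,d\nu<1$ for $n\ge2$. Since $\lambda_n\to0$, the second inequality holds. Moreover $\lambda_1=\int t\,d\nu_0$ and $q=\int t\,d\nu$.

We claim that $q\le\lambda_1$. The density $d\nu/d\nu_0$ is proportional to $f_1f_2$, where
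$$
f_1=\frac{r^N}{r^N-1},\qquad f_2=\frac{1-t^2}{\sqrt{t^2+\rho^2-1}} .
$$
Here $f_1$ decreases with $t$, and $f_2$ is a decreasing function of $|t|$. The conditional mean of $t$ under $\nu_0$, given $|t|=\tau$, is $\tau\frac{k(\tau)-k(-\tau)}{k(\tau)+k(-\tau)}$, which is nondecreasing in $\tau$. Two applications of Chebyshev's correlation inequality give
$$
q=\frac{\int tf_1f_2\,d\nu_0}{\int f_1f_2\,d\nu_0}\le\frac{\int tf_2\,d\nu_0}{\int f_2\,d\nu_0}\le\int t\,d\nu_0=\lambda_1 .
$$

Finally, $\lambda_1$ is continuous in $\rho$, tends to $1$ as $\rho\to0$, and tends to $0$ as $\rho\to\infty$. Since $\frac1p<\frac{p+N}{Np+1}<1$, we can choose $\rho$ with $\frac1p<\lambda_1<\frac{p+N}{Np+1}$.
\end{proof}

Fix $J_0$, $P$ and $\lambda_n$ as in the lemma. Fix also $\psi\in\cJ_+$ with unit integral and put $\psi_\sigma(x)=\sigma^N\psi(\sigma x)$. Define the finite rank operators
$$
D_hf(\omega')=z_h(\omega')\cdot\av{\omega f}+\frac{\av{f\Delta_\Sp h}}{N-1},\qquad E_h=\Pi+N\lambda_1D_h .
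$$
Observe that $E_h1=1$ and $E_1=\Pi+\lambda_1\Pi_1$.

\begin{lema}\label{exp}
{\rm a)} As $\sigma\to0$, $\cK_{h,\psi_\sigma}\to\Pi$. There are $\widetilde J_\sigma\in\cJ$, independent of $h$, such that $\cK_{h,\widetilde J_\sigma}\to E_h$. Both limits hold in operator norm, together with the first derivative in $h$.

{\rm b)} There is $c'>0$ such that, for smooth $f$, uniformly on $\Sp$,
$$
\cK_{h,\psi_\sigma}f=\tfrac12f+c'\sigma^{-1}H_hf+O(\sigma^{-2})\qquad\mbox{as }\sigma\to\infty .
$$
\end{lema}

\begin{proof}
a) After rescaling $r$, the inner integral in \eqref{KhJ} is
$$
\int_0^\infty\psi\big(\sigma(z_h(\omega')-z_h(\omega))-r\omega\big)\det(\sigma\cR_h(\omega)+rI)\,dr .
$$
This is smooth in $(\sigma,h)$ up to $\sigma=0$, where it equals $1/|\Sp|$. Integrating by parts in $r$, its $\sigma$ derivative at $\sigma=0$ is a positive constant times
$$
\big(z_h(\omega')-z_h(\omega)\big)\cdot\omega+\frac{\tr\cR_h(\omega)}{N-1}=z_h(\omega')\cdot\omega+\frac{\Delta_\Sp h(\omega)}{N-1}.
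$$
Thus $\cK_{h,\psi_\sigma}=\Pi+c\,\sigma D_h+O(\sigma^2)$ with $c>0$. Take $\widetilde J_\sigma=\psi_\sigma+\frac{N\lambda_1}{c\sigma}(\psi_{2\sigma}-\psi_\sigma)$.

b) Use orthonormal coordinates $(y',y_N)$ centered at $z\in\Gamma$, along the principal directions and the outer normal. Locally the exterior is $y_N>-\frac12\sum\kappa_iy_i^2+O(|y'|^3)$, and $\overline f(y)=f(z)+\nabla_\Gamma f(z)\cdot y'+O(|y|^2)$. Since $\psi$ is radial, the half space $y_N>0$ contributes $\frac12f(z)+O(\sigma^{-2})$. The remaining thin region contributes $\frac12f(z)\sum\kappa_i\int\psi_\sigma(y',0)y_i^2\,dy'+O(\sigma^{-2})$.
\end{proof}

\subsection*{The equation for the shape}
For a bounded operator $\cK$ on $C(\Sp)$ that commutes with $G$, put $\cK^\mu=\mu\cK+(1-\mu)\Pi$ and consider
\begin{equation}\label{shape}
U_\tau=\cK^\mu U^p-\av{\cK^\mu U^p}U,\qquad U>0,\quad\av U=1 .
\end{equation}
The right hand side is analytic in $(\cK,\mu,U)$. Let $\mu_0=1/(p\lambda_1)\in(0,1)$.

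Suppose first that $\cK$ lies on the segment $[P,E_1]$. Then $U=1$ is an equilibrium, with linearization $p\mu\cK-I$ on functions of mean zero. For $\mu=\mu_0$ this compact perturbation of $-I$ has the semisimple eigenvalue $0$, with eigenspace $\cH_1$. By Lemma \ref{base}, the rest of its spectrum is negative. In particular, it is invertible on even functions.

We apply the analytic implicit function theorem in the space of $G$-invariant functions. It gives a convex open neighborhood $\cU$ of the segment, among the operators that commute with $G$, and a $G$-invariant equilibrium $U$ near $1$ for $\cK\in\cU$ and $\mu$ near $\mu_0$. Let $A$ be the linearization at $U$. The part of its spectrum near $0$ corresponds to a subspace that is isomorphic to $\cH_1$ as a representation of $G$, and so consists of odd functions. The rest of the spectrum stays in the left half plane, away from the imaginary axis. On odd functions,
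\begin{equation}\label{A}
Af=p\cK^\mu(U^{p-1}f)-\kappa f,\qquad\kappa=\av{\cK^\mu U^p}.
\end{equation}

Since $A$ commutes with $G$, its eigenvalues near $0$ are $\Lambda$, $\overline\Lambda$ and, if $N\ge3$, a real number $\Lambda'$ of multiplicity $N-2$. Here $\Lambda$ is a simple eigenvalue of $A$ on the space $X_1$ of odd complex functions with $f\circ R=if$. These eigenvalues are analytic in $(\cK,\mu)$, and $\Lambda=p\mu\lambda_1-1$ on the segment. Shrinking $\cU$, we have $\partial_\mu\re\Lambda>0$, and the equation $\re\Lambda=0$ defines an analytic function $\mu(\cK)\in(0,1)$. We define analytic functions on $\cU$ by
$$
\varpi(\cK)=\im\Lambda\big(\cK,\mu(\cK)\big),\qquad\gamma(\cK)=\Lambda'\big(\cK,\mu(\cK)\big).
$$
All conditions on $\gamma$ are void when $N=2$.

\begin{lema}\label{hopf}
There is a neighborhood $\cU_0\subset\cU$ of $P$ with the following property. If $\cK\in\cU_0$, $\varpi(\cK)\ne0$ and $\gamma(\cK)<0$, then \eqref{shape} has an attracting periodic orbit for some $\mu\in(0,1)$.
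\end{lema}

\begin{proof}
All the hypotheses of Hopf's theorem hold at $\mu_*=\mu(\cK)$, except possibly the sign of $\re c_1$. The eigenvector $\xi\in X_1$ is odd, so the inverses in \eqref{c1} act only on even functions. There they remain bounded as $\varpi\to0$. Hence $c_1$ is a continuous function of $\cK$ near $P$, if we choose $\xi$ continuously with $\xi=\zeta$ at $P$. It suffices to show that $c_1<0$ at $P$.

At $\cK=P$ and $\mu=\mu_0$, write $U=1+w$, $b_2=\binom p2$ and $b_3=\binom p3$. The field is $\mu_0(P-\Pi)U^p-\av{U^p}w$, so
$$
F_2(w,w)=\mu_0b_2(P-\Pi)w^2,\qquad F_3(w,w,w)=\mu_0b_3(P-\Pi)w^3-b_2\av{w^2}w .
$$
Let $w=e\cdot\omega$ with $|e|=1$. Then $w^2=\frac1N+Y$ with $Y\in\cH_2$, and
$$
\Pi_1w^3=\frac{3w}{N+2},\qquad\Pi_1(wY)=\frac{2(N-1)w}{N(N+2)},\qquad-A^{-1}F_2(w,w)=\frac{b_2\,q}{p(1-q)}Y .
$$
Consequently $\Pi_1\big[F_3(w,w,w)-2F_2(w,A^{-1}F_2(w,w))\big]=c_*w$, where
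\begin{align*}
c_*&=\frac{3b_3}{p(N+2)}-\frac{b_2}N+\frac{2b_2^2\,q}{p^2(1-q)}\cdot\frac{2(N-1)}{N(N+2)}\\
&=\frac{(p-1)\big((Np+1)q-(p+N)\big)}{N(N+2)(1-q)} .
\end{align*}
By Lemma \ref{base}, $c_*<0$. Now take $w=\alpha\zeta+\bar\alpha\bar\zeta$, for which $|e|=2|\alpha|$, and compare the coefficients of $\alpha^2\bar\alpha$. We obtain $c_1=4c_*<0$.
\end{proof}

The main step is to realize the hypotheses of this lemma with an actual domain and kernel. We compute $\varpi$ and $\gamma$ near the explicit operators $E_h$, and carry the information back to $P$ by analytic continuation.

\begin{lema}\label{real}
There exist $h$, arbitrarily close to $1$ in any $C^m$ norm, and $J_2\in\cJ_+$ such that $\cK=\cK_{h,J_2}$ belongs to $\cU_0$, $\varpi(\cK)\ne0$ and $\gamma(\cK)<0$.
\end{lema}

\begin{proof}
For fixed $h$, the set $\cJ(h)=\{J\in\cJ:\cK_{h,J}\in\cU\}$ is convex, and it is open in each finite dimensional subspace. We use the following principle twice.

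\smallskip
$(*)$ \emph{Let $\Phi:\cJ(h)\to\RR$ be analytic on finite dimensional subspaces and not identically zero. Then every $J\in\cJ(h)\cap\cJ_+$ is an $L^1$ limit of elements of $\cJ(h)\cap\cJ_+$ at which $\Phi\ne0$.}
\smallskip

Indeed, let $\Phi(J_*)\ne0$ and write $J_*-J=J'-J''$ with $J',J''\in\cJ_+$. The function $(a,b)\mapsto\Phi(J+aJ'+bJ'')$ is analytic on a convex open set and is nonzero at $(1,-1)$. So it cannot vanish for all small $a,b>0$.

\emph{Step 1. The operators $E_h$.} Let $h$ be close to $1$ in $C^2$. For $\cK=E_h$ we have $U=1$, $\kappa=1$, and $E_h^\mu f=\mu N\lambda_1z_h\cdot\av{\omega f}$ for odd $f$. Put $Z=\partial_1h+i\partial_2h\in X_1$. Then
$$
z_h\cdot\av{\omega f}=\tfrac12Z\av{\bar\zeta f}\quad(f\in X_1),\qquad\im(\bar\zeta Z)=\partial_\theta h,\qquad\av{\bar\zeta Z}=2\av{\omega_1\partial_1h}.
$$
So $Z$ is the eigenvector for $\Lambda$. In the same way $\partial_Nh$ is an eigenvector for $\Lambda'$, and
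\begin{equation}\label{eig}
\Lambda=p\mu N\lambda_1\av{\omega_1\partial_1h}-1,\qquad\Lambda'=p\mu N\lambda_1\av{\omega_N\partial_Nh}-1 .
\end{equation}
In particular, $\Lambda(E_h,\mu)$ is real for every $\mu$.

\emph{Step 2. The sign of $\gamma$.} Let $N\ge3$ and $h_\ep=1+\ep|\zeta|^2$ on $\Sp$. By \eqref{eig}, $\gamma(E_h)=\av{\omega_N\partial_Nh}/\av{\omega_1\partial_1h}-1$. Hence
$$
\frac d{d\ep}\Big|_{\ep=0}\gamma(E_{h_\ep})=-N\big\langle\omega_N^2|\zeta|^2+\omega_1^2(2-|\zeta|^2)\big\rangle\ne0 .
$$
By Lemma \ref{exp} a), the function $\Phi(J)=\frac d{d\ep}\big|_{\ep=0}\gamma(\cK_{h_\ep,J})$ on $\cJ(1)$ is nonzero at $\widetilde J_\sigma$ for small $\sigma$. By $(*)$ there is $J_1\in\cJ_+$, close to $J_0$, with $\Phi(J_1)\ne0$ and $\cK_{1,J_1}\in\cU_0$. The operator $\cK_{1,J_1}$ commutes with $O(N)$, so for it $\Lambda=\Lambda'$ and $\gamma=0$. Thus, for small $\ep$ of the right sign, $\cK_{h_\ep,J_1}\in\cU_0$ and $\gamma(\cK_{h_\ep,J_1})<0$. These two conditions are open. If $N=2$, take $\ep=0$ and $J_1=J_0$.

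\emph{Step 3. Choice of the domain.} Let $I(h)=\av{H_h\,\partial_\theta h}$. We claim that $I\not\equiv0$. For $h=1+\ep'g$, the coefficient of $\ep'^3$ in $I(h)$ is $\av{\tr(\cR_g^2)\,\partial_\theta g}$. Take
$$
g=\chi(|\zeta|)\,g_0(M\theta),\qquad g_0(x)=\cos x+\sin2x,\qquad M\in4\mathbb N,
$$
with $\chi\ge0$ smooth, vanishing near $0$, and $\chi(1)>0$. Then $\tr(\cR_g^2)=M^4\chi^2|\zeta|^{-4}g_0''(M\theta)^2+O(M^3)$. Since $\int_0^{2\pi}g_0'(g_0'')^2=-3\pi$, the coefficient equals $-\frac32M^5\av{\chi^3|\zeta|^{-4}}+O(M^4)$. It is nonzero for large $M$, and the claim follows.

The functional $I$ is analytic along segments of the convex set $\{\cR_h>0\}$. We can therefore fix $h$, so close to $h_\ep$ that $\cK_{h,J_1}\in\cU_0$ and $\gamma(\cK_{h,J_1})<0$, with $I(h)\ne0$.

\emph{Step 4. The rotation.} Let $Q=\cK_{h,\psi_\sigma}$. We differentiate along $\cK=E_h+\nu Q$ at $\nu=0$, keeping $\mu=\mu(E_h)$ fixed, and denote derivatives by dots. Since $\Lambda(E_h,\cdot)$ is real, the derivative of $\varpi$ in the direction $Q$ is $\im\dot\Lambda$.

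From $\cK^\mu U^p=\kappa U$ we get $\mu Q1+pE_h^\mu\dot U=\dot\kappa+\dot U$. The function $\dot U$ is even, so $E_h^\mu\dot U$ is constant. Hence $\dot U-\mu Q1$ is a real constant. By Step 1 and $\Lambda=0$, we have $pE_h^\mu f=\ell(f)Z$ on $X_1$, where $\ell(f)=\av{\bar\zeta f}/\av{\bar\zeta Z}$. So $\ell$ is the left eigenvector, and \eqref{A} gives
$$
\dot\Lambda=\ell(\dot AZ)=p\mu\,\ell(QZ)+(p-1)\,\ell(\dot UZ)-\dot\kappa .
$$
We take imaginary parts and apply Lemma \ref{exp} b) to $Z$ and to $1$:
$$
\im\dot\Lambda=\mu\im\ell\big(pQZ+(p-1)ZQ1\big)=\frac{(2p-1)\mu c'}{\sigma\av{\bar\zeta Z}}\,I(h)+O(\sigma^{-2}).
$$
This is nonzero for large $\sigma$. Fix such a $\sigma$. Then $\varpi(E_h+\nu Q)\ne0$ for small $\nu\neq0$. By Lemma \ref{exp} a), $E_h+\nu Q$ is a limit of operators $\cK_{h,J}$ with $J\in\cJ$. Hence $J\mapsto\varpi(\cK_{h,J})$ is not identically zero on $\cJ(h)$. By $(*)$ it is nonzero at some $J_2\in\cJ_+$ as close to $J_1$ as we wish.
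\end{proof}

\subsection*{Back to the full problem}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $h$ and $J_2$ from Lemma \ref{real}, and $\mu\in(0,1)$ from Lemma \ref{hopf}. Let $\Omega=\Omega_h$ and $J=\mu J_2+(1-\mu)\psi_\sigma\in\cJ_+$. As $\sigma\to0$, $\cK_{h,J}\to(\cK_{h,J_2})^\mu$ in norm. So, for small $\sigma$, the equation
\begin{equation}\label{shape2}
U_\tau=\cK U^p-\av{\cK U^p}U,\qquad\av U=1,\qquad\cK=\cK_{h,J},
\end{equation}
has a positive attracting periodic orbit $U_*$. We can also assume that the support of $J$ has radius $d>\operatorname{diam}\Omega$. Dividing $J$ by its integral only rescales $\tau$, so we may take $\int J=1$.

For $f\in C(\Ob)$, let $\av f$ be the mean over $\Sp$ of $f\circ z_h$. Given a positive solution $u$ of \eqref{P}, set
$$
U=u/\av u,\qquad\ep=\av u^{1-p},\qquad dt=\ep\,d\tau .
$$
Then \eqref{P} is equivalent to the smooth autonomous system
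\begin{equation}\label{full}
U_\tau=\cK U^p+\ep LU-aU,\qquad\ep_\tau=-(p-1)a\,\ep,\qquad a=\av{\cK U^p+\ep LU},
\end{equation}
for positive $U\in C(\Ob)$ with $\av U=1$, and $\ep>0$. The system also makes sense for $\ep\le0$. When $\ep=0$, the boundary values of $U$ solve \eqref{shape2}. Put $a_*=\av{\cK U_*^p}>0$ and extend $U_*$ to $\Ob$ by
$$
U_*(x,\tau)=\int_{-\infty}^\tau e^{-\int_{\tau'}^\tau a_*}\,\cK U_*^p(x,\tau')\,d\tau'.
$$
This function is periodic, and it is positive because $d>\operatorname{diam}\Omega$. So $(U_*,0)$ is a periodic orbit of \eqref{full}.

Its monodromy operator preserves the subspaces $\{\ep=0,\ U|_\Gamma=0\}\subset\{\ep=0\}$, and is therefore block triangular. The diagonal blocks are $e^{-\oint a_*}I$, the monodromy operator for \eqref{shape2}, and $e^{-(p-1)\oint a_*}$, where $\oint$ is the integral over a period. Hence $(U_*,0)$ is attracting. Let $\mathcal O$ be the set of functions $u_0=\ep_0^{-\beta}U_0$, with $\ep_0>0$ and $(U_0,\ep_0)$ in a small open neighborhood of $(U_*(0),0)$. This is a nonempty open subset of $C(\Ob)$. For $u_0\in\mathcal O$ there is $\tau_0$ such that
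$$
\|U(\tau)-U_*(\tau+\tau_0)\|_\infty+\ep(\tau)\le Ce^{-c\tau}.
$$

It remains to return to the variable $s$. We have $T-t=\int_\tau^\infty\ep\,d\tau'$, so
$$
\Theta(\tau):=\frac{T-t}{\ep(\tau)}=\int_\tau^\infty e^{-(p-1)\int_\tau^{\tau'}a}\,d\tau',\qquad(T-t)^\beta u=\Theta^\beta U,\qquad\frac{ds}{d\tau}=\frac1\Theta .
$$
Let $\Theta_*$ be the positive periodic function given by the same integral with $a_*$ in place of $a$, and let $s_*(\tau)=\int_0^\tau d\tau'/\Theta_*$. The difference $\Theta(\tau)-\Theta_*(\tau+\tau_0)$ decays exponentially. Hence $s_*(\tau+\tau_0)-s$ converges to a constant $s_1$. Define $V$ by
$$
V\big(x,s_*(\tau)\big)=\Theta_*^\beta(\tau)\,U_*(x,\tau).
$$
Then $V$ is positive and periodic in $s$. It is not constant in $s$, because $V/\av V=U_*$. Finally, $(T-t)^\beta u-V(\cdot,s+s_1)\to0$ uniformly in $\Ob$, which proves the theorem.
\end{proof}

\end{document}
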